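\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eg}{\operatorname{eg}}
\newcommand{\eps}{\varepsilon}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\title{Sequential hyperbolicity and fractional coloring of embedded graphs of girth at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Hu proved that the minimal obstructions of girth at least five to list $(3a:a)$-colorability are strongly hyperbolic. Thus, in a graph of girth at least five and Euler genus $g$, the extendability of a precoloring of a set $S$ is decided by $O(|S|+g)$ vertices. We strengthen this: apart from $O(g)$ vertices, the graph can be colored in steps of bounded size, fixed in advance, so that for every $S$, a total of $O(|S|+g)$ vertices serves all the steps together. We deduce the conjecture of Dvo\v{r}\'ak and Mnich that the fractional chromatic number of planar graphs of girth at least five is bounded away from $3$, and an extension of it to all surfaces. We also answer two questions of Dvo\v{r}\'ak, Norin and Postle on the flexibility of planar graphs.
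\end{abstract}

Planar graphs of girth at least five can be colored from arbitrary lists of size three, by a theorem of Thomassen~\cite{tho3}. On other surfaces there are obstructions, and the theory of Postle and Thomas~\cite{hyperb} explains why they are small. Roughly speaking, a class of embedded graphs is \emph{hyperbolic} if the number of vertices in any disk is at most linear in the number of vertices on its boundary, and \emph{strongly hyperbolic} if this also holds for cylinders. The members of a strongly hyperbolic class have size linear in the genus. For list $3$-coloring of graphs of girth at least five, hyperbolicity of the obstructions is due to Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} and strong hyperbolicity to Postle~\cite{postle3}. Postle and Smith-Roberge~\cite{psr} obtained hyperbolicity for correspondence coloring.

We are concerned with colorings by sets. Given a list assignment $L$ and a positive integer $a$, an \emph{$(L:a)$-coloring} gives each vertex $v$ an $a$-element subset of $L(v)$, with adjacent vertices receiving disjoint sets. When all lists equal $\{1,\ldots,b\}$ we speak of a \emph{$(b:a)$-coloring}, and the least ratio $b/a$ for which a graph $G$ has one is its \emph{fractional chromatic number} $\chi_f(G)$. For a proper subgraph $S$ of $G$, the graph $G$ is \emph{$(a,L,S)$-critical} if each proper subgraph of $G$ containing $S$ admits an extension of some $(L:a)$-coloring of $S$ that does not extend to $G$. Dvo\v{r}\'ak and Hu~\cite[Theorem~5]{dh} proved that for girth at least five and lists of size at least $3a$, the critical graphs are strongly hyperbolic. Through~\cite{hyperb} (see \cite[Theorem~3]{dh}), their result takes the following form.

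\begin{theorem}[Dvo\v{r}\'ak and Hu~\cite{dh}]\label{thm-dh}
There is a constant $\kappa$ such that every $(a,L,S)$-critical graph of girth at least five and Euler genus $g$, where the lists of $L$ have size at least $3a$, has at most $\kappa(|V(S)|+g)$ vertices.
\end{theorem}

Their motivation was the following problem.

\begin{conjecture}[Dvo\v{r}\'ak and Mnich~\cite{dm}]\label{conj-dm}
For some $c<3$, all planar graphs $G$ of girth at least five satisfy $\chi_f(G)\le c$.
\end{conjecture}

Every triangle-free planar graph has $\chi_f<3$ by a theorem of Dvo\v{r}\'ak, Sereni and Volec~\cite{dsv}, but the examples of Jones~\cite{jones} come arbitrarily close to $3$. Dvo\v{r}\'ak and Mnich~\cite{dm} proved the analogue of Conjecture~\ref{conj-dm} for the independence ratio, and Dvo\v{r}\'ak and Hu~\cite{dhfrac} proved the conjecture with $c$ depending on the maximum degree. They give an extra color to each vertex in a set of mutually distant vertices, and the degree bound is needed to cover the graph by few such sets.

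We prove a stronger form of Theorem~\ref{thm-dh}, which makes it unnecessary to keep vertices far apart. Call a set $X\subseteq V(G)$ \emph{safe} if for every $a$ and every assignment $L$ of lists of size at least $3a$, every $(L:a)$-coloring of $G[X]$ extends to $G$.

\begin{theorem}\label{thm-main}
There is a constant $K$ with the following property. Let $G$ be a graph of girth at least five and Euler genus $g$. Then $V(G)$ has a partition $B_0,\ldots,B_m$, with $B_0$ possibly empty, such that the sets $H_i=B_0\cup\ldots\cup B_i$ satisfy the following.
\begin{itemize}
\item[(a)] $|B_0|\le Kg$. For $i\ge1$, we have $|B_i|\le K$ and each vertex of $B_i$ has at most one neighbor in $H_{i-1}$.
\item[(b)] For every $S\subseteq V(G)$, there are sets $Z_0\subseteq Z_1\subseteq\ldots\subseteq Z_m\subseteq V(G)$ such that $S\cup B_0\subseteq Z_0$, $|Z_m|\le K(|S|+g)$, and $H_i\cup Z_i$ is safe for every $i\in\{0,\ldots,m\}$.
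\end{itemize}
\end{theorem}

We refer to this property as \emph{sequential hyperbolicity}. The case $i=0$ already contains Theorem~\ref{thm-dh}, because the only safe set containing the precolored vertices of a critical graph is its whole vertex set. In the other direction, Theorem~\ref{thm-dh} applied to $S\cup H_i$ gives a bound that grows with $|H_i|$, and it does so for one $i$ at a time. In Theorem~\ref{thm-main}, the partition is chosen before $S$, and the number of additional vertices over all $i$ together is $O(|S|+g)$.

If $G$ is colored part by part, then only a few of the steps can affect which colorings remain possible on $S$. Consequently, a single random coloring exhibits every possible local pattern with probability independent of the size and the degrees of the graph.

\begin{theorem}\label{thm-random}
There is a constant $\eta>0$ with the following property. Let $G$ be a graph of girth at least five and Euler genus $g$, and let $L$ be an assignment of lists of size $3a$ such that $G$ is $(L:a)$-colorable. Then there is a random $(L:a)$-coloring $\varphi$ of $G$ such that for every $(L:a)$-coloring $\psi$ of $G$ and every $S\subseteq V(G)$,
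$$\Pr[\varphi\text{ and }\psi\text{ agree on }S]\ge\eta^{a(|S|+g)}.$$
\end{theorem}

A graph with a list assignment $L$ is \emph{weighted $\gamma$-flexible} if for any nonnegative weights on the pairs $(v,c)$ with $c\in L(v)$, the pairs used by some $L$-coloring carry at least a $\gamma$ fraction of the total weight. Dvo\v{r}\'ak, Norin and Postle~\cite[Problems~3 and~4]{dnp} asked whether the two statements below hold. The first was known for girth at least six~\cite{dmmp}. The second comes from running our argument for lists of size five.

\begin{corollary}\label{cor-flex}
For some $\gamma>0$, planar graphs of girth at least five with lists of size three are weighted $\gamma$-flexible, and so are all planar graphs with lists of size five.
\end{corollary}

We next consider ratios below $3$. For general lists, $3a$ cannot be replaced by $3a-1$, as shown by two vertices joined by many paths of length three (see Li and Zhu~\cite{lz}). With a common palette, however, the linear bound on obstructions persists below $3$.

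\begin{theorem}\label{thm-frac}
There are a constant $K'$ and numbers $c_g<3$, for $g\ge0$, with the following property. If a graph $G$ of girth at least five and Euler genus $g$ has $\chi_f(G)>c_g$, then $\chi_f(G)\ge3$ and $G$ has a subgraph with at most $K'g$ vertices and with the same fractional chromatic number. In particular, Conjecture~\ref{conj-dm} holds with $c=c_0$.
\end{theorem}

For locally planar graphs, the dependence on the genus disappears.

\begin{corollary}\label{cor-ew}
There are constants $c<3$ and $K''$ such that $\chi_f(G)\le c$ whenever $G$ has girth at least five and is drawn in a surface of Euler genus $g$ with no non-contractible cycle shorter than $K''\log(g+2)$.
\end{corollary}

The only coloring results used to prove Theorem~\ref{thm-main} are Theorem~\ref{thm-dh} and a density bound for disks, also from~\cite{dh}. The closest earlier result that we know of is Postle's work on deletable subgraphs of bounded size~\cite{postlealg}. For $a=1$, it is close to the two extreme cases $S=\emptyset$ and $i=0$ of Theorem~\ref{thm-main}, taken separately. Our parts refine the islands which Dvo\v{r}\'ak and Norin~\cite{dn} obtain from separators. Enlarging a set by dense extensions is in the spirit of the potential method of Kostochka and Yancey~\cite{ky} and of Hrushovski's closure~\cite{hru}, and the idea of coloring small pieces at random comes from~\cite{dmmp,dnp}. We do not optimize the constants, and our $3-c_0$ is extremely small.

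Section~\ref{sec-cut} collects the topological tools. In Section~\ref{sec-dense} we show that whatever prevents a set from being safe is dense, and in Section~\ref{sec-parts} we split the graph into sparse parts. Comparing the two gives Theorem~\ref{thm-main} in Section~\ref{sec-main}. The remaining results are derived in Section~\ref{sec-random}.

\section{Cutting embedded graphs}\label{sec-cut}

The \emph{Euler genus} of a graph is the least Euler genus of a surface in which it can be drawn. It equals the sum of the Euler genera of the components~\cite{mt}.

Let $G$ be a connected graph of Euler genus $g$, and fix a drawing of $G$ in a surface of Euler genus $g$. Thicken the vertices to disks and the edges to bands. Each subgraph $F$ of $G$ then becomes a surface with boundary. We call its boundary components the \emph{faces} of $F$ and denote their number by $f(F)$. Capping the faces by disks gives one closed surface for each of the $c(F)$ components of $F$. Let $\eg(F)$ be the sum of their Euler genera; it is at least the Euler genus of $F$. Put
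$$\mu(F)=|V(F)|-|E(F)|+f(F)=2c(F)-\eg(F).$$
For $X\subseteq V(G)$, we write $\mu(X)$ and $\eg(X)$ for $\mu(G[X])$ and $\eg(G[X])$. Thus $\mu(V(G))=2-g$.

Adding an isolated vertex to $F$ increases $\mu$ by two, and adding a pendant vertex does not change it. Adding an edge changes $f$ by at most one, and so it never increases $\mu$. If the ends of the new edge are attached to different faces, then these faces merge and $\mu$ drops by two. Finally, deleting an edge whose two sides belong to different faces merges these faces and preserves $\mu$.

\begin{lemma}\label{lemma-mu}
Let $X\subseteq V(G)$.
\begin{itemize}
\item[(a)] If $X\subseteq X'\subseteq V(G)$ and exactly $t$ components of $G[X']$ are disjoint from $X$, then $\mu(X')\le\mu(X)+2t$.
\item[(b)] If $W\subseteq V(G)\setminus X$ induces a connected subgraph and the edges from $W$ to $X$ are attached to exactly $h$ faces of $G[W]$, then
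$$\mu(X)-\mu(X\cup W)\ge\eg(W)+2h-2.$$
\end{itemize}
\end{lemma}
\begin{proof}
For (a), add one vertex from each of the $t$ components, then the other vertices as pendant ones, and then the remaining edges.

For (b), start from $G[X]\cup G[W]$, where $\mu$ equals $\mu(X)+2-\eg(W)$. For each of the $h$ faces in turn, add one edge from this face to $X$. At that moment the face is still unchanged and is incident with no vertex of $X$, so $\mu$ drops by two. The remaining edges do not increase $\mu$.
\end{proof}

In the situation of (b), we say that $W$ is \emph{flat over $X$} if $\eg(W)=0$ and $h=1$. The next lemma is a relative version of the tree--cotree decomposition~\cite{epp}.

\begin{lemma}\label{lemma-cut}
Let $X\subseteq X'\subseteq V(G)$, where every component of $G[X']$ meets $X$, and let $d=\mu(X)-\mu(X')$. Then there is a set $Y\subseteq X'\setminus X$, containing at most $2d$ vertices at each distance from $X$ in $G[X']$, such that every component of $G[X'\setminus(X\cup Y)]$ is flat over $X\cup Y$.
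\end{lemma}
\begin{proof}
Let $T$ be a breadth-first search forest of $G[X']$ with the set of roots $X$, and let $F_0=G[X]\cup T$. Then $\mu(F_0)=\mu(X)$. Starting from $G[X']$, repeatedly delete an edge not in $F_0$ whose sides belong to different faces. We end with a graph $F_1=F_0+D$ such that $\mu(F_1)=\mu(X')$ and each edge of $D$ has both sides in the same face of $F_1$.

In the capped surface of $F_1$, the complement of the thickened $F_0$ consists of the $f(F_1)$ caps and of the bands of $D$. Each band is attached to a single cap. Hence this complement has $f(F_1)$ components, each of which is bounded by at least one face of $F_0$. Therefore $f(F_0)\ge f(F_1)$, and
$$d=\mu(F_0)-\mu(F_1)=|D|+f(F_0)-f(F_1)\ge|D|.$$

Let $Y$ consist of the vertices outside $X$ on the paths of $T$ from the ends of the edges of $D$ to the roots. It has at most $2d$ vertices at each distance from $X$. The graph $F_1$ arises from $F_1[X\cup Y]$ by repeatedly adding pendant vertices, so $\mu(X\cup Y)\le\mu(F_1[X\cup Y])=\mu(X')$. Let $W$ be the vertex set of a component of $G[X'\setminus(X\cup Y)]$. It has a neighbor in $X\cup Y$, and Lemma~\ref{lemma-mu}(a) gives $\mu(X\cup Y\cup W)\ge\mu(X')\ge\mu(X\cup Y)$. By Lemma~\ref{lemma-mu}(b), $W$ is flat over $X\cup Y$.
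\end{proof}

This yields a standard planarization statement (compare~\cite{epp}).

\begin{corollary}\label{cor-planarize}
For every positive integer $k$, there are a partition of $V(G)$ into possibly empty sets $V_1,\ldots,V_k$ and sets $Y_1,\ldots,Y_k$ of size at most $2gk+1$ such that $G-(V_j\cup Y_j)$ is planar for each $j$.
\end{corollary}
\begin{proof}
Fix a vertex $r$, and let $V_j$ consist of the vertices whose distance from $r$ is $j$ modulo $k$. Apply Lemma~\ref{lemma-cut} to each two consecutive balls around $r$ with radii $0,j,j+k,j+2k,\ldots$, and let $Y_j$ consist of $r$ and all the resulting sets. The values of $d$ sum to $\mu(\{r\})-\mu(V(G))=g$, so $|Y_j|\le2gk+1$. Each component of $G-(V_j\cup Y_j)$ lies in the difference of two consecutive balls, and thus in a flat set.
\end{proof}

\section{Density of obstacles}\label{sec-dense}

From now on, let $\lambda=5/3$ and $\eps=1/792$. In the estimates we use only the crude bound $\lambda+3\eps\le4$, so that they can be reused for lists of size five. By Euler's formula, every non-null graph $F$ of girth at least five and Euler genus $g$ satisfies
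\begin{equation}\label{eq-euler}
|E(F)|\le\lambda(|V(F)|+g-1).
\end{equation}
The inside of a critical graph in a disk is denser than this.

\begin{theorem}[{Dvo\v{r}\'ak and Hu~\cite[Theorem~17]{dh}}]\label{thm-disk}
Let $F$ be a plane graph of girth at least five whose outer face is bounded by a cycle $S$, and let $L$ be an assignment of lists of size at least $3a$. If $F$ is $(a,L,S)$-critical, then
$$|E(F)\setminus E(S)|\ge(\lambda+3\eps)|V(F)\setminus V(S)|.$$
\end{theorem}

Indeed, write $e=|E(F)\setminus E(S)|$ and $v=|V(F)\setminus V(S)|$. The cited theorem, which follows Postle~\cite{postle3}, gives $3e-(5+\frac1{88})v\ge3$ except for a chord and a tripod. In these two cases $(e,v)$ is $(1,0)$ or $(3,1)$, and the stated inequality holds as well.

In the rest of this section, $G$ is a connected graph of girth at least five, drawn as in Section~\ref{sec-cut}. For disjoint $W,X\subseteq V(G)$, let $e(W\mid X)$ be the number of edges of $G[X\cup W]$ with at least one end in $W$. A non-empty set $W\subseteq V(G)\setminus X$ is an \emph{obstacle to $X$} if $G[W]$ is connected and there are an integer $a\ge1$ and an assignment $L$ of lists of size at least $3a$ such that for each $v\in W$, some $(L:a)$-coloring of $G[X]$ extends to $G[X\cup W]-v$ but not to $G[X\cup W]$.

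\begin{observation}\label{obs-obst}
If $X$ is not safe, then there is an obstacle to $X$. If $W$ is an obstacle to $X$ and $Y\subseteq W$, then the vertex set $W'$ of each component of $G[W\setminus Y]$ is an obstacle to $X\cup Y$.
\end{observation}
\begin{proof}
For the first claim, take a coloring of $G[X]$ that does not extend to $G$, and a minimal set $W$ such that it does not extend to $G[X\cup W]$.

For the second claim, let $v\in W'$, and let $\varphi$ be a coloring of $G[X\cup W]-v$ whose restriction to $X$ does not extend to $G[X\cup W]$. The restriction of $\varphi$ to $X\cup Y$ extends to $W'\setminus\{v\}$. It does not extend to $W'$, since we could color the other components of $G[W\setminus Y]$ by $\varphi$.
\end{proof}

\begin{lemma}\label{lemma-input}
Let $W$ be an obstacle to $X$, let $q$ be the number of edges between $W$ and $X$, and let $g_W$ be the Euler genus of $G[W]$. Then
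\begin{itemize}
\item[(a)] $|W|\le\kappa(q+g_W)$, and
\item[(b)] if $W$ is flat over $X$, then $e(W\mid X)\ge(\lambda+3\eps)|W|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a$ and $L$ be as in the definition of an obstacle. Form a graph $F$ from $G[W]$ by adding, for each edge $vx$ with $v\in W$ and $x\in X$, a new pendant neighbor of $v$ with the list $L(x)$. For (a), let $S$ be the edgeless graph on the $q$ new vertices. For (b), draw $F$ in the plane with the new vertices in the outer face. Join them in their cyclic order by paths of length five, forming a cycle $S$ that bounds the outer face, and add this cycle to $F$. Give the internal vertices of these paths pairwise disjoint lists of $3a$ new colors.

In both cases $F$ has girth at least five, and for each $v\in W$ some coloring of $S$ extends to $F-v$ but not to $F$. Let $F'$ be a minimal subgraph of $F$ containing $S$ such that every coloring of $S$ that extends to $F'$ also extends to $F$. Then $W\subseteq V(F')$ and $F'$ is $(a,L,S)$-critical. Now (a) follows from Theorem~\ref{thm-dh} and (b) from Theorem~\ref{thm-disk}.
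\end{proof}

An obstacle that is not flat is still dense, up to an error measured by $\mu$.

\begin{lemma}\label{lemma-dense}
There is a constant $\kappa'$ such that every obstacle $W$ to $X$ with a neighbor in $X$ satisfies
$$e(W\mid X)\ge(\lambda+2\eps)|W|-\kappa'\bigl(\mu(X)-\mu(X\cup W)\bigr).$$
\end{lemma}
\begin{proof}
Let $d=\mu(X)-\mu(X\cup W)$. By Lemma~\ref{lemma-mu}(b), $d\ge\eg(W)\ge0$, and so we can assume that $e(W\mid X)\le4|W|$. Let $k=\lceil16\kappa/\eps\rceil$, and let $N_i$ be the set of vertices at distance $i$ from $X$ in $G[X\cup W]$. For some $j\in\{1,\ldots,k\}$, there are at most $4|W|/k$ edges between $N_{j-1}$ and $N_j$. Let $Q=\bigcup_{i\ge j}N_i$. The components of $G[Q]$ are obstacles to $(X\cup W)\setminus Q$ by Observation~\ref{obs-obst}, and their Euler genera sum to at most $\eg(W)$. Hence Lemma~\ref{lemma-input}(a) gives
$$|Q|\le\kappa(4|W|/k+d)\le\eps|W|/4+\kappa d.$$

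Let $Y$ be given by Lemma~\ref{lemma-cut} for $X'=X\cup W$. Then $|Y|\le2dk+|Q|$. The components of $G[W\setminus Y]$ are obstacles to $X\cup Y$ and are flat over this set. Summing Lemma~\ref{lemma-input}(b) over them, we obtain
\begin{align*}
e(W\mid X)&\ge(\lambda+3\eps)(|W|-|Y|)\ge(\lambda+3\eps)|W|-4|Y|\\
&\ge(\lambda+2\eps)|W|-(8k+4\kappa)d.\qedhere
\end{align*}
\end{proof}

\section{Sparse parts}\label{sec-parts}

We construct the partition from its end, by repeatedly removing a small sparse set. To control the error term of Lemma~\ref{lemma-dense}, we must do this without breaking the graph into many components. The \emph{surplus} of a set $U$ of vertices of a graph $F$ is
$$\sigma_F(U)=(\lambda+\eps)|U|-e(U\mid V(F)\setminus U).$$
The last term counts all edges of $F$ incident with $U$.

We use two forms of the separator theorem of Lipton and Tarjan. First, consider a planar graph with a rooted spanning tree and nonnegative vertex weights. After deleting two suitable paths of the tree starting at the root, the remaining vertices can be split into two sets with no edge between them, each having at most $2/3$ of the total weight~\cite[Lemma~2 and its proof]{lt}. Second, for every $\delta>0$, one can delete at most $\delta n$ vertices from any planar graph with $n$ vertices so that the sizes of the remaining components are bounded by a function of $\delta$~\cite{lt2}.

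\begin{lemma}\label{lemma-planar}
For every $t>0$ there is an integer $N(t)$ as follows. Let $D$ be a connected planar graph of girth at least five with more than $N(t)$ vertices, and let $r\in V(D)$. Then there is a set $U\subseteq V(D)\setminus\{r\}$ such that $|U|\le N(t)$, $\sigma_D(U)\ge t$, and $D-U$ is connected.
\end{lemma}
\begin{proof}
Let $M=\sqrt{8/\eps}$ and $p(n)=\eps n/2-320M\sqrt n$. Choose $n_0$ so that $p(n)\ge t$ for all $n\ge n_0$. Choose $N(t)\ge n_0$ so that all $n>N(t)$ satisfy $M\sqrt n\ge n_0$, $n/5\ge n_0$, and $8M\sqrt n\le n/10$.

Call $U\subseteq V(D)\setminus\{r\}$ \emph{good} if $D-U$ is connected, $|U|\ge n_0$, and $\sigma_D(U)\ge p(|U|)$. The set $V(D)\setminus\{r\}$ is good by~(\ref{eq-euler}). Let $U$ be a smallest good set, and let $n=|U|$. It suffices to show that $n\le N(t)$, so assume otherwise. Let $s=\lceil M\sqrt n\rceil$, and let $N_i$ be the set of vertices at distance $i$ from $V(D)\setminus U$.

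Suppose first that $N_{2s}\neq\emptyset$. Choose $j\in\{1,\ldots,s\}$ with $|N_j|\le n/s\le s/M^2$, and let $U'=\bigcup_{i>j}N_i$. Then $s\le|U'|<n$ and $D-U'$ is connected. All edges incident with $U'$ belong to $D[U'\cup N_j]$, so~(\ref{eq-euler}) gives
$$\sigma_D(U')\ge\eps|U'|-4|N_j|\ge\eps|U'|/2.$$
Thus $U'$ is good, contrary to the choice of $U$.

Hence $N_{2s}=\emptyset$. Contract $D-U$ to a root of weight zero, give each vertex of $U$ weight one, and apply the separator theorem with a breadth-first search tree. We get a partition of $U$ into sets $C$, $U_1$, and $U_2$ such that $|C|\le4s\le8M\sqrt n$, the graph $D-(U_1\cup U_2)$ is connected, no edge joins $U_1$ to $U_2$, and $n_i=|U_i|\le2n/3$ for $i\in\{1,2\}$. Since $D$ is connected, so are $D-U_1$ and $D-U_2$. Moreover $n_1+n_2\ge0.9n$, which implies $n_1,n_2\ge n/5\ge n_0$ and
$$\sqrt{n_1}+\sqrt{n_2}\ge\frac{n_1+n_2}{\sqrt{2n/3}}\ge1.1\sqrt n.$$
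Consequently,
$$p(n_1)+p(n_2)\le p(n)-32M\sqrt n\le\sigma_D(U)-4|C|\le\sigma_D(U_1)+\sigma_D(U_2).$$
So $U_1$ or $U_2$ is good, again contrary to the choice of $U$.
\end{proof}

A set $B\subseteq V(F)$ is \emph{sparse in $F$} if $e(Y\mid V(F)\setminus B)\le(\lambda+\eps)|Y|$ for every $Y\subseteq B$.

\begin{lemma}\label{lemma-remove}
There is a constant $K_0$ as follows. Every connected graph $F$ of girth at least five and Euler genus $g$ with more than $K_0g$ vertices has a non-empty sparse set $B$ of size at most $K_0$ such that either $F-B$ has at most one component, or all components of $F-B$ are non-planar.
\end{lemma}
\begin{proof}
We start with a set of positive surplus.

\begin{claim}\label{cl-surplus}
If $K_0$ is large enough, then there is a set $U$ with $|U|\le K_0$ and $\sigma_F(U)>0$ such that either
\begin{itemize}
\item[(i)] $F[U]$ is planar and $F-U$ has at most one component, or
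\item[(ii)] all components of $F-U$ are non-planar.
\end{itemize}
\end{claim}
\begin{subproof}
Let $n=|V(F)|$. If $g=0$, then take $U=V(F)$ when $n\le N(1)$, and use Lemma~\ref{lemma-planar} otherwise. Suppose that $g\ge1$. Let $\delta=\eps/16$ and $k=\lceil1/\delta\rceil$, and require $K_0\ge3k/\delta$, so that $g\le2gk+1\le\delta n$. By Corollary~\ref{cor-planarize} and the separator theorem, we can delete at most $3\delta n$ vertices from $F$ so that every remaining component has at most $K_1$ vertices, where $K_1$ is an absolute constant. By~(\ref{eq-euler}), the surpluses in $F$ of these components sum to at least
$$(\lambda+\eps)(1-3\delta)n-\lambda(n+g)>\eps n-16\delta n=0.$$
Hence one of them, with vertex set $U_0$, has positive surplus. In particular, fewer than $4K_1$ edges are incident with $U_0$.

Suppose that some planar component $D$ of $F-U_0$ has more than $N(4K_1)$ vertices. Choose $r\in V(D)$ with a neighbor in $U_0$, and let $U$ be given by Lemma~\ref{lemma-planar} with $t=4K_1$. Then $\sigma_F(U)>\sigma_D(U)-4K_1\ge0$. Since $F[U_0]$ and $D-U$ are connected and $r\notin U$, the graph $F-U$ is connected, and (i) holds.

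Otherwise, let $U$ consist of $U_0$ and the vertices of all planar components of $F-U_0$. There are fewer than $4K_1$ such components, so $|U|\le K_1+4K_1N(4K_1)$. The edges joining them to $U_0$ are already counted in $\sigma_F(U_0)$, and thus $\sigma_F(U)\ge\sigma_F(U_0)>0$ by~(\ref{eq-euler}). Hence (ii) holds.
\end{subproof}

Let $B\subseteq U$ be minimal such that $\sigma_F(B)>0$ and every component of $F-B$ contained in $U$ is non-planar. The set $U$ itself has these properties, so $B$ exists, and it is non-empty. Every component of $F-B$ either contains a component of $F-U$ or is a non-planar subgraph of $F[U]$. By Claim~\ref{cl-surplus}, the components of $F-B$ are as required.

Suppose that $B$ is not sparse, and let $Y\subseteq B$ be minimal such that $e(Y\mid V(F)\setminus B)>(\lambda+\eps)|Y|$. Then $F[Y]$ is connected, and
$$\sigma_F(B\setminus Y)=\sigma_F(B)-(\lambda+\eps)|Y|+e(Y\mid V(F)\setminus B)>0.$$
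A component of $F-(B\setminus Y)$ either contains a component of $F-B$ or equals $F[Y]$. In the latter case it has more than $\lambda|Y|$ edges, so it is non-planar. Thus $B\setminus Y$ contradicts the minimality of $B$.
\end{proof}

\begin{corollary}\label{cor-partition}
Let $G$ be a connected graph of girth at least five and Euler genus $g$. Then $V(G)$ has a partition $B_0,\ldots,B_m$, with $B_0$ possibly empty, such that the following holds for $H_i=B_0\cup\ldots\cup B_i$.
\begin{itemize}
\item[(P1)] $|B_0|\le K_0g$. For $i\ge1$, we have $|B_i|\le K_0$ and $G[B_i]$ is connected.
\item[(P2)] $e(Y\mid H_{i-1})\le(\lambda+\eps)|Y|$ for all $i\ge1$ and $Y\subseteq B_i$.
\item[(P3)] There are at most $\max(1,g)$ indices $i\ge1$ such that $B_i$ has no neighbor in $H_{i-1}$.
\end{itemize}
\end{corollary}
\begin{proof}
We use induction on $|V(G)|$. If $|V(G)|\le K_0g$, then let $B_0=V(G)$. Otherwise, let $B$ be given by Lemma~\ref{lemma-remove}. If $B=V(G)$, then let $B_0=\emptyset$ and $B_1=B$.

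In the remaining case, let $g_1,\ldots,g_t$ be the Euler genera of the components of $G-B$. Their sum is at most $g$, and either $t=1$ or all of them are positive. Hence $\sum_j\max(1,g_j)\le\max(1,g)$. Apply the induction hypothesis to these components, let $B_0$ be the union of their initial parts, and concatenate the sequences of their other parts. Finally, append the vertex sets of the components of $G[B]$. These last parts satisfy (P2) because $B$ is sparse, and each has a neighbor in $G-B$ because $G$ is connected.
\end{proof}

\section{Sequential hyperbolicity}\label{sec-main}

Obstacles bring about $\lambda+2\eps$ edges per vertex, while the partition allows only $\lambda+\eps$. This limits the total size of the obstacles met along the whole sequence.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A set is safe if its intersection with each component is safe in that component, and the bounds on $|B_0|$ and $|Z_m|$ are additive over components. So we can treat the components one after another, merging their initial parts, and we may assume that $G$ is connected. Take the partition from Corollary~\ref{cor-partition}. Part (a) follows from (P1) and from (P2) applied to single vertices, since $\lambda+\eps<2$.

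Let $R$ be the union of a maximal family of pairwise disjoint obstacles to the empty set. By Lemma~\ref{lemma-input}(a) and the additivity of Euler genus, $|R|\le\kappa g$. Given $S\subseteq V(G)$, let $S'=S\cup B_0\cup R$, so that
$$|S'|\le|S|+(K_0+\kappa)g.$$
Start with $Z=S'$ and perform rounds $i=0,\ldots,m$. In round $i$, as long as $H_i\cup Z$ is not safe, add to $Z$ an obstacle to $H_i\cup Z$. The round terminates since $V(G)$ is safe, and we let $Z_i$ be the set $Z$ at its end. It remains to bound $|Z_m|$.

Let $W_1,\ldots,W_t$ be all the added obstacles, in order, and let $X_j$ be the set $H_i\cup Z$ just before $W_j$ is added. Note that $X_j\cup W_j\subseteq X_{j+1}$ for $j<t$. Each $W_j$ has a neighbor in $X_j$, since otherwise it would be an obstacle to the empty set disjoint from $R$. Let $d_j=\mu(X_j)-\mu(X_j\cup W_j)$.

\begin{claim}\label{cl-topology}
$\sum_{j=1}^td_j\le2|S'|+3g$.
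\end{claim}
\begin{subproof}
During the process, $H_i\cup Z$ grows from $S'$ to $V(G)$. The value of $\mu$ on this set starts at $\mu(S')\le2|S'|$ and ends at $2-g$. Adding $W_j$ decreases it by $d_j$. By Lemma~\ref{lemma-mu}(a) and (P1), adding $B_i$ at the start of round $i\ge1$ increases it by at most two, and does not increase it if $B_i$ has a neighbor in $H_{i-1}$. By (P3),
$$\sum_{j=1}^td_j\le2|S'|+2\max(1,g)-(2-g)\le2|S'|+3g,$$
as claimed.
\end{subproof}

\begin{claim}\label{cl-edges}
$\sum_{j=1}^te(W_j\mid X_j)\le(\lambda+\eps)|Z_m|$.
\end{claim}
\begin{subproof}
The edges counted by $e(W_j\mid X_j)$ belong to $G[X_j\cup W_j]$ but not to $G[X_j]$, so no edge is counted twice. Consider such an edge, where $W_j$ was added in round $i$, and let $B_l$ be the last part containing an end of the edge. Since $W_j$ is disjoint from $H_i$, we have $l>i$. Both ends lie in $H_i\cup Z_m$, so each end in $B_l$ belongs to $Z_m$. Hence the edge is counted by $e(Z_m\cap B_l\mid H_{l-1})$. The claim follows by summing (P2) over $l\ge1$.
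\end{subproof}

Let $w=\sum_j|W_j|=|Z_m|-|S'|$. Lemma~\ref{lemma-dense} together with Claims~\ref{cl-topology} and~\ref{cl-edges} gives
$$(\lambda+2\eps)w-\kappa'(2|S'|+3g)\le(\lambda+\eps)(w+|S'|).$$
Therefore $\eps w\le(4+2\kappa')|S'|+3\kappa'g$, and $|Z_m|\le K(|S|+g)$ for an absolute constant $K\ge K_0$.
\end{proof}

\section{Random and fractional colorings}\label{sec-random}

Consider the partition from Theorem~\ref{thm-main}. If $y\in B_i$ is adjacent to $x\in H_{i-1}$, then we call $x$ the \emph{parent} of $y$, and $y$ a \emph{child} of $x$. Every vertex has at most one parent, though it may have many children.

\begin{proof}[Proof of Theorem~\ref{thm-random}]
All colorings in this proof are $(L:a)$-colorings. For $i=0,\ldots,m$, choose $\varphi$ on $B_i$ uniformly among the possibilities for which the resulting coloring of $G[H_i]$ extends to $G$. There is at least one possibility, and there are at most $8^{a|B_i|}$.

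Fix $\psi$ and $S$, and let $Z_0,\ldots,Z_m$ be given by Theorem~\ref{thm-main}. Say that step $i$ \emph{succeeds} if some coloring of $G$ agrees with $\varphi$ on $H_i$ and with $\psi$ on $S$. Step $m$ succeeds exactly when $\varphi$ and $\psi$ agree on $S$. Let $I$ consist of $0$ and all indices $i$ such that $B_i$ contains a vertex of $Z_m$ or the parent of such a vertex. Then
$$\sum_{i\in I}|B_i|\le Kg+2K|Z_m|\le3K^2(|S|+g).$$

The restriction of $\psi$ to $B_0$ is a possible choice in step $0$, so this step succeeds with probability at least $8^{-a|B_0|}$. Let $i\ge1$, and condition on any outcome of the previous steps in which step $i-1$ succeeds, as witnessed by a coloring $\theta$. The restriction of $\theta$ to $B_i$ is a possible choice, so step $i$ succeeds with probability at least $8^{-a|B_i|}$.

If $i\notin I$, then step $i$ succeeds whatever choice is made. Indeed, $B_i$ has no neighbor in $Z_i\setminus H_i$, and $\varphi$ agrees with $\theta$ on $H_{i-1}$. Thus $\varphi$ on $H_i$ and $\theta$ on $Z_i\setminus H_i$ together form a coloring of $G[H_i\cup Z_i]$. It agrees with $\psi$ on $S$, because $S\subseteq Z_i$ and $S\cap B_i=\emptyset$. It extends to $G$, because $H_i\cup Z_i$ is safe.

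Multiplying the conditional probabilities proves the theorem with $\eta=8^{-3K^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-flex}]
In a planar graph of girth at least five with lists of size three, any precoloring of one vertex extends~\cite{tho3}. By Theorem~\ref{thm-random} with $a=1$, we have $\Pr[\varphi(v)=\{c\}]\ge\eta$ for all $v$ and all $c\in L(v)$. The expected weight of the pairs used by $\varphi$ is then at least an $\eta$ fraction of the total.

For the second statement, we drop the girth assumption and consider only $a=1$ and lists of size at least five, also in the definitions of safe sets and obstacles. Set $\lambda=3$ and $\eps=1/54$, so that $\lambda+3\eps\le4$ still holds. Sections~\ref{sec-dense}--\ref{sec-main} depend on the girth and on the list sizes only through~(\ref{eq-euler}), Theorem~\ref{thm-dh}, and Theorem~\ref{thm-disk}. All three statements hold in the new setting.
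\begin{itemize}
\item Inequality~(\ref{eq-euler}) follows from Euler's formula for simple graphs.
\item The bound $\kappa(|V(S)|+g)$ on the size of $(1,L,S)$-critical graphs is due to Postle and Thomas~\cite{hyperb}. It is their Theorem~1.4, applied to the rooted critical graphs for lists of size five.
\item Theorem~\ref{thm-disk} becomes $|E(F)\setminus E(S)|\ge(3+\frac1{18})|V(F)\setminus V(S)|$. With at least two internal vertices, this follows from~\cite[Lemma~2.5 and Theorem~4.6]{ptdisk}, taking $(\frac1{18},\frac1{12},\frac23)$ for their parameters $(\epsilon,\alpha,\gamma)$. Otherwise it holds because internal vertices have degree at least five.
\end{itemize}
Hence Theorem~\ref{thm-main} holds in this setting, except that (P2) now allows three parents per vertex. In the proof of Theorem~\ref{thm-random}, this changes the bound on $\sum_{i\in I}|B_i|$ to $5K^2(|S|+g)$. Any precoloring of one vertex of a planar graph with lists of size five extends~\cite{tho5}, and we conclude as before.
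\end{proof}

To get below the ratio $3$, we let a vertex take an extra color when this color is absent from its neighbors other than its children. The children must then give the color up. By Theorem~\ref{thm-random}, each child has a fixed positive chance of losing nothing, and since it has only one parent, the gains outweigh the losses.

\begin{lemma}\label{lemma-gap}
For every $g\ge0$ there is $c_g<3$ as follows. Let $G$ be a graph of girth at least five and Euler genus $g$. If all subgraphs of $G$ with at most $n_g=K(K+2)(g+1)$ vertices have fractional chromatic number less than $3$, then $\chi_f(G)\le c_g$.
\end{lemma}
\begin{proof}
There are finitely many graphs with at most $n_g$ vertices, and a $(b:a)$-coloring yields a $(tb:ta)$-coloring for every positive integer $t$. Hence there is an integer $a$, depending only on $g$, such that every graph with at most $n_g$ vertices and with $\chi_f<3$ is $(3a-1:a)$-colorable.

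Let $S\subseteq V(G)$ have size at most $K(g+1)+2$, so that $|S|+g\le(K+2)(g+1)$. By Theorem~\ref{thm-main}, $S$ is contained in a safe set $Z_0$ of size at most $n_g$. Color $G[Z_0]$ by $a$-element subsets of $\{2,\ldots,3a\}$, and extend this to a $(3a:a)$-coloring of $G$. Thus Theorem~\ref{thm-random} applies with all lists equal to $\{1,\ldots,3a\}$, and the resulting random coloring $\varphi$ satisfies, for every such set $S$,
\begin{equation}\label{eq-absent}
\Pr[1\notin\varphi(v)\text{ for all }v\in S]\ge p,\qquad\text{where }p=\eta^{a(K+2)(g+1)}.
\end{equation}

For $x\in B_i$, let $A_x$ consist of $x$ and its neighbors in $H_i$. Then $|A_x|\le K(g+1)+1$, and all other neighbors of $x$ are its children. Let $E_x$ be the event that the color $1$ does not appear on $A_x$. By~(\ref{eq-absent}), we have $\Pr[E_x]\ge p$, and for each child $y$ of $x$,
\begin{equation}\label{eq-child}
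\Pr[1\notin\varphi(y)\mid E_x]\ge\Pr[E_x\text{ and }1\notin\varphi(y)]\ge p.
\end{equation}

Fix a $(3a:a)$-coloring of $G$, and let $J$ be the set of vertices on which it uses a uniformly random color. Then $J$ is an independent set containing each vertex with probability $1/3$. For each vertex $x$, toss a coin with success probability $p/\Pr[E_x]$. The coins, $J$, and $\varphi$ are mutually independent. Call $x$ \emph{active} if $x\in J$, its coin succeeds, and $E_x$ holds. Each vertex is active with probability exactly $p/3$.

Obtain $\varphi'$ from $\varphi$ by adding the color $1$ to all active vertices and removing it from their children. No two active vertices are adjacent, and the neighbors of an active vertex $x$ in $A_x$ do not have the color $1$. Hence $\varphi'$ assigns disjoint sets to adjacent vertices.

A vertex $y$ gains a color with probability $p/3$. It loses one only if it has an active parent and $1\in\varphi(y)$. By~(\ref{eq-child}), this has probability at most $(1-p)p/3$. Therefore
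$$\mathbb{E}\,|\varphi'(y)|\ge a+\frac p3-\frac{(1-p)p}3=a+\frac{p^2}3.$$
The vertices on which $\varphi'$ uses a uniformly random color form an independent set that contains each vertex with probability at least $(a+p^2/3)/(3a)$. By the linear programming description of the fractional chromatic number,
$$\chi_f(G)\le\frac{9a}{3a+p^2}<3.$$
This bound depends only on $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-frac}]
Suppose that $\chi_f(G)>c_g$. By Lemma~\ref{lemma-gap}, $G$ has a subgraph $F$ with at most $n_g$ vertices and $\chi_f(F)\ge3$. Triangle-free planar graphs have $\chi_f<3$~\cite{dsv}, so $g\ge1$ and $n_g\le K'g$ for $K'=2K(K+2)$. If $\chi_f(G)=3$, then $F$ is the required subgraph.

If $\chi_f(G)>3$, then apply Theorem~\ref{thm-main} with $S=\emptyset$ to get a safe set $Z_0$ of size at most $Kg$. Every $(b:a)$-coloring of $G[Z_0]$ with $b\ge3a$ extends to $G$. Hence $\chi_f(G)\le\max(3,\chi_f(G[Z_0]))$, and $G[Z_0]$ is the required subgraph.
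\end{proof}

The last result follows from the planar case by the method of random radii of Linial and Saks~\cite{ls}.

\begin{proof}[Proof of Corollary~\ref{cor-ew}]
We can assume that $G$ is connected. Fix $\delta\in(0,1/3)$ such that $c=c_0/(1-3\delta)<3$. It suffices to find a random induced planar subgraph of $G$ containing each vertex with probability at least $1-3\delta$. Indeed, Theorem~\ref{thm-frac} then gives a random independent set containing each vertex with probability at least $1/c$.

Let $k=\lceil1/\delta\rceil$ and $\rho=\delta^{-1}\ln((2gk+1)/\delta)$. Choose $K''$ so that $K''\log(g+2)>2\rho+1$ for all $g$. Apply Corollary~\ref{cor-planarize}, pick $j\in\{1,\ldots,k\}$ uniformly, and write $Y_j=\{y_1,\ldots,y_t\}$. Choose independent nonnegative integers $r_1,\ldots,r_t$ with $\Pr[r_i\ge s]=(1-\delta)^s$ for every integer $s\ge0$. Assign each vertex $v$ to the first index $i$, if there is one, such that the distance from $v$ to $y_i$ is at most $r_i$. Delete $v$ in each of the following cases:
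\begin{itemize}
\item $v\in V_j$;
\item $v$ is assigned to $i$ and its distance to $y_i$ is exactly $r_i$;
\item one of $r_1,\ldots,r_t$ exceeds $\rho$.
\end{itemize}
Each case has probability at most $\delta$. For the second one, this is because $\Pr[r_i=s\mid r_i\ge s]=\delta$. For the third, it is because $te^{-\delta\rho}\le\delta$.

If a remaining vertex is assigned to $i$, then all its neighbors are assigned to indices at most $i$. Hence, in each remaining component, either no vertex is assigned or all vertices are assigned to the same index. In the first case the component avoids $V_j\cup Y_j$, so it is planar. In the second case it lies in a ball of radius at most $\rho$. The fundamental cycles of a breadth-first search tree of this ball have length at most $2\rho+1$, so they are contractible. Thus all cycles of the ball are contractible, and the ball induces a planar graph.
\end{proof}

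\begin{thebibliography}{99}

\bibitem{dh}
{\sc Z.~Dvo\v{r}\'ak and X.~Hu}, {\em $(3a:a)$-list-colorability of embedded graphs of girth at least five}, arXiv, 1805.11507 (2018).

\bibitem{dhfrac}
{\sc Z.~Dvo\v{r}\'ak and X.~Hu}, {\em Fractional coloring of planar graphs of girth five}, arXiv, 1809.05439 (2018).

\bibitem{dk}
{\sc Z.~Dvo\v{r}\'ak and K.~Kawarabayashi}, {\em Choosability of planar graphs of girth 5}, arXiv, 1109.2976 (2011).

\bibitem{dmmp}
{\sc Z.~Dvo\v{r}\'ak, T.~Masa\v{r}\'{\i}k, J.~Mus\'{\i}lek, and O.~Pangr\'ac}, {\em Flexibility of planar graphs of girth at least six}, arXiv, 1902.04069 (2019).

\bibitem{dm}
{\sc Z.~Dvo\v{r}\'ak and M.~Mnich}, {\em Large independent sets in triangle-free planar graphs}, SIAM J. Discrete Math., 31 (2017), pp.~1355--1373.

\bibitem{dn}
{\sc Z.~Dvo\v{r}\'ak and S.~Norin}, {\em Islands in minor-closed classes. I. Bounded treewidth and separators}, arXiv, 1710.02727 (2017).

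\bibitem{dnp}
{\sc Z.~Dvo\v{r}\'ak, S.~Norin, and L.~Postle}, {\em List coloring with requests}, arXiv, 1612.08698 (2016).

\bibitem{dsv}
{\sc Z.~Dvo\v{r}\'ak, J.-S.~Sereni, and J.~Volec}, {\em Fractional coloring of triangle-free planar graphs}, Electron. J. Combin., 22 (2015), P4.11.

\bibitem{epp}
{\sc D.~Eppstein}, {\em Dynamic generators of topologically embedded graphs}, in Proceedings of SODA 2003, pp.~599--608.

\bibitem{hru}
{\sc E.~Hrushovski}, {\em A new strongly minimal set}, Ann. Pure Appl. Logic, 62 (1993), pp.~147--166.

\bibitem{jones}
{\sc K.~Jones}, {\em Independence in graphs with maximum degree four}, J. Combin. Theory Ser.~B, 37 (1984), pp.~254--269.

\bibitem{ky}
{\sc A.~Kostochka and M.~Yancey}, {\em Ore's conjecture on color-critical graphs is almost true}, J. Combin. Theory Ser.~B, 109 (2014), pp.~73--101.

\bibitem{lz}
{\sc X.~Li and X.~Zhu}, {\em The strong fractional choice number of series-parallel graphs}, Discrete Math., 343 (2020).

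\bibitem{ls}
{\sc N.~Linial and M.~Saks}, {\em Low diameter graph decompositions}, Combinatorica, 13 (1993), pp.~441--454.

\bibitem{lt}
{\sc R.~Lipton and R.~Tarjan}, {\em A separator theorem for planar graphs}, SIAM J. Appl. Math., 36 (1979), pp.~177--189.

\bibitem{lt2}
{\sc R.~Lipton and R.~Tarjan}, {\em Applications of a planar separator theorem}, SIAM J. Comput., 9 (1980), pp.~615--627.

\bibitem{mt}
{\sc B.~Mohar and C.~Thomassen}, {\em Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{postle3}
{\sc L.~Postle}, {\em 3-list coloring graphs of girth at least five on surfaces}, arXiv, 1710.06898 (2017).

\bibitem{postlealg}
{\sc L.~Postle}, {\em Linear-time and efficient distributed algorithms for list coloring graphs on surfaces}, arXiv, 1904.03723 (2019).

\bibitem{psr}
{\sc L.~Postle and E.~Smith-Roberge}, {\em Hyperbolicity theorems for correspondence colouring}, arXiv, 2303.16997 (2023).

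\bibitem{ptdisk}
{\sc L.~Postle and R.~Thomas}, {\em Five-list-coloring graphs on surfaces II. A linear bound for critical graphs in a disk}, arXiv, 1505.05927 (2015).

\bibitem{hyperb}
{\sc L.~Postle and R.~Thomas}, {\em Hyperbolic families and coloring graphs on surfaces}, arXiv, 1609.06749 (2016, revised 2018).

\bibitem{tho5}
{\sc C.~Thomassen}, {\em Every planar graph is 5-choosable}, J. Combin. Theory Ser.~B, 62 (1994), pp.~180--181.

\bibitem{tho3}
{\sc C.~Thomassen}, {\em 3-list-coloring planar graphs of girth 5}, J. Combin. Theory Ser.~B, 64 (1995), pp.~101--107.

\end{thebibliography}

\end{document}
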